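\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sml}{\mathcal{S}(m,L)}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{The optimal tracking error of first-order algorithms\\ for time-varying optimization in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

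\begin{document}
\maketitle

\begin{abstract}
We determine how closely a first-order algorithm can track the minimizer of a time-varying objective on $\R^d$. The objectives are smooth and strongly convex with condition ratio $\kappa$, their minimizer moves by at most $\delta$ per time step, and the algorithm may evaluate $p$ gradients of each objective before it is replaced. For $d\ge2$ and $p\le d$, the optimal asymptotic tracking error is $\delta\,(1+\min\{\kappa/p^2,\sqrt{\kappa d/p^3}\})$ up to absolute constants. For $p\ge d$ it is of order $\delta\,(1+\sqrt\kappa\,d^{-1}e^{-\Theta(p/d)})$. Hence in every fixed dimension the error can be accelerated from $\kappa\delta$ to $\sqrt\kappa\,\delta$ with one gradient per step, even if the shape of the objective changes arbitrarily. No momentum method with constant scalar coefficients achieves this, already in the plane. The upper bound comes from a new algorithm that couples gradient steps with soft cutting planes. It is deterministic, uses only gradients and does not need to know $\delta$. The lower bound holds for all algorithms, including those that use function values.
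\end{abstract}

\section{Introduction}\label{sec:intro}

In time-varying convex optimization the objective is replaced before an algorithm has had time to minimize it, and the task is to stay close to a moving minimizer \cite{streams,review}. Suppose that the objectives are $m$-strongly convex and $L$-smooth, with $\kappa=L/m$, and that the minimizer moves by at most $\delta$ per step. Then gradient descent has asymptotic tracking error at most $(\kappa+1)\delta/2$. On static problems momentum turns $\kappa$ into $\sqrt\kappa$. On time-varying problems it can increase the error or cause divergence \cite{madden}.

Jakob and Iannelli \cite{jakob} made such effects accessible to computation. They write an algorithm with $p$ gradient evaluations per time step as a linear parameter-varying system and bound its tracking error with integral quadratic constraints (IQCs), extending \cite{lrp}. Their experiments indicate that momentum buys faster decay at the price of higher sensitivity to variations. An analysis of this kind certifies one algorithm at a time. It leaves open how small the error can be made by any algorithm, and whether momentum methods reach that limit.

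We answer both questions. The answer depends on the dimension $d$, which plays no role in IQC certificates. A lower bound for a static problem may reasonably assume that $d$ exceeds the number of iterations. A tracking algorithm runs indefinitely in a fixed space, so this assumption always fails eventually.

\textbf{Related works.}\,\, The closest work is that of Madden, Becker and Dall'Anese \cite{madden}. They prove a lower bound $(\sqrt\kappa-1)\delta/2$ in infinite dimension and attain its order with a method that keeps querying an outdated objective. They pose the existence of such a lower bound in finite dimension as an open problem. When only the current objective can be queried, earlier results favor gradient descent. It has the best rate that the sector IQC can certify for a linear time-invariant method \cite{lessardseiler}. In high dimension it is optimal on a related class of functions that is defined by pointwise gradient inequalities \cite{guille}. Momentum is also known to be suboptimal in a stochastic tracking model \cite{sahu}. Positive results restrict the variation of the whole objective: it changes rarely in \cite{rogozin}, gradually in \cite{kamijima}, and according to a known model in \cite{vanscoy}. We are not aware of an earlier bound of smaller order than $\kappa\delta$ that uses one current gradient per step and restricts only the motion of the minimizer.

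Our proofs use several known ideas. The algorithm cuts at a centroid, as in \cite{levin,newman}. It uses exponential weights with a Gaussian comparator \cite{hoeven} and spreads the weights to follow a moving target, in the spirit of \cite{herbster}. Its query points are formed as in Nesterov's method and linear coupling \cite{nesterov,coupling}. A different combination of acceleration and cutting planes, for static problems, appears in \cite{politician}. The lower bound uses a resisting oracle \cite{ny} for a smoothed maximum of coordinate functions \cite{guzman}.

\textbf{Contributions.}\,\, Let $E_d(\kappa,p)\,\delta$ be the smallest asymptotic tracking error that an algorithm can guarantee. Our main result, Theorem~\ref{thm:main}, shows that for all $d\ge2$
\begin{equation}\label{eq:regimes}
E_d(\kappa,p)\asymp
\begin{cases}
1+\kappa/p^2 & \text{if } p\le d \text{ and } pd\ge\kappa,\\
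\sqrt{\kappa d/p^3} & \text{if } p\le d \text{ and } pd\le\kappa,\\
1+\sqrt\kappa\,d^{-1}e^{-\Theta(p/d)} & \text{if } p\ge d.
\end{cases}
\end{equation}
In particular, $E_d(\kappa,1)\asymp\min\{\kappa,\sqrt{\kappa d}\}$. The upper bound in the first line follows by restarting a known static method. For the other two we construct a new algorithm. One lower-bound construction covers all three lines. We also show that one-step momentum methods with constant scalar coefficients have error at least of order $\kappa\delta$ for every $d\ge2$, whatever their memory. They therefore miss the optimum by a factor of order $\sqrt{\kappa/d}$.

\textbf{Outline.}\,\, Section~\ref{sec:problem} states the problem and Section~\ref{sec:algorithm} describes the algorithm. Section~\ref{sec:dissipation} derives dissipation inequalities for it. Section~\ref{sec:tracking} proves the upper and lower bounds. Section~\ref{sec:cases} treats momentum methods, an inexpensive nonlinear algorithm and outdated gradients. Section~\ref{sec:conclusion} concludes.

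\textbf{Notation.}\,\, The norm $\norm{\cdot}$ is Euclidean and $e_d$ is the last standard basis vector. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants. The Gaussian density on $\R^d$ with mean $w$ and covariance $s^2I_d$ is $\Nn(w,s^2)$. Convolution is denoted by $*$ and relative entropy by $\KL$. A \emph{path} is a sequence of points indexed by consecutive times. Its \emph{speed} is the largest distance between two consecutive points.

\section{Problem Setting}\label{sec:problem}

Fix $0<m<L$, and let $\Sml$ be the set of $m$-strongly convex functions on $\R^d$ with $L$-Lipschitz gradient. We consider
\[
x_k^\star=\arg\min_{x\in\R^d}f_k(x),\qquad f_k\in\Sml,\qquad k=0,1,2,\dots
\]

\subsubsection*{The class of first-order algorithms}
At time $k$ an algorithm makes at most $p$ successive queries. A query at $y\in\R^d$ returns $f_k(y)$ and $\nabla f_k(y)$. The algorithm then takes a decision $x_{k+1}$, and $f_k$ becomes unavailable. Queries and decisions may depend in any way on all earlier answers and on the constants of the problem. A randomized algorithm is a measurable family of deterministic algorithms indexed by a random seed. This class contains the one-step and multi-step methods studied in \cite{jakob}, for constant moduli $m$ and $L$.

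\subsubsection*{Measure of temporal variability}
Given $\delta>0$, we call a sequence $(f_k)$ \emph{admissible} if
\[
\norm{x_{k+1}^\star-x_k^\star}\le\delta\qquad\text{for all }k\ge0.
\]
No other relation between consecutive objectives is assumed. This is the problem class of \cite{madden}, and the motion of the minimizer is also the only variation that enters the pointwise IQC bound of \cite{jakob}.

\subsubsection*{Performance quantification}
An algorithm has \emph{tracking gain} at most $K$ if
\[
\limsup_{k\to\infty}\norm{x_k-x_k^\star}\le K\delta
\]
for every admissible sequence. For a randomized algorithm we require this almost surely, for each sequence fixed in advance. Let $E_d(\kappa,p)$ be the infimum of the tracking gains of all algorithms. By scaling, it depends on $m$, $L$ and $\delta$ only through $\kappa$.

This number limits every tracking certificate. If an algorithm satisfies a bound
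\[
\norm{x_k-x_k^\star}\le c_1\rho^k\norm{x_0-x_0^\star}+c_2\sum_{t=1}^k\rho^{k-t}\norm{x_t^\star-x_{t-1}^\star}
\]
of the form sought in \cite{jakob} on all admissible sequences, then $c_2/(1-\rho)\ge E_d(\kappa,p)$.

\begin{problem}\label{prob:main}
Determine $E_d(\kappa,p)$ for all $d$, $\kappa$ and $p$, and find an algorithm that attains it up to absolute constants.
\end{problem}

For $d=1$, the sign of one derivative halves an interval that contains the minimizer, so $E_1(\kappa,p)\le2$. From now on $d\ge2$. The answer will involve
\begin{equation}\label{eq:Gamma}
\Gamma_d(\kappa,p)=\frac{\sqrt\kappa}{p\sqrt{e^{p/d}-1}},\qquad
\Phi_d(\kappa,p)=1+\min\Bigl\{\frac{\kappa}{p^2},\ \Gamma_d(\kappa,p)\Bigr\},
\end{equation}
which we define for all real $p>0$.

\section{Algorithm Formulation}\label{sec:algorithm}

Throughout we use the absolute constants
\[
\eps=10^{-5},\qquad \lambda=\eps^2/400.
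\]
They are chosen to keep the estimates short and are not optimized.

The algorithm discards its momentum whenever the objective changes. What it carries over is a positive log-concave probability density $\pi$, which records where the minimizer may be. Let $z$ be the mean of $\pi$. The \emph{cut} of $\pi$ along $v\in\R^d$ is the probability density
\begin{equation}\label{eq:cut}
\pi^v(x)\ \propto\ \pi(x)\exp\bigl(\eps\min\{\ip{v}{z-x},1\}\bigr).
\end{equation}
The \emph{diffusion} of $\pi$ is $\pi*\Nn(0,\sigma^2)$. Both operations preserve log-concavity, because products and convolutions of log-concave functions are log-concave \cite{lv}.

\subsection*{One time step}
The following routine spends the $p$ queries of time $k$. Besides $\pi$ it maintains a point $\bar x$, a function $H$ that bounds $f_k(\bar x)-f_k(\cdot)$ from above, and a counter $\nu$. The counter plays the role of the iteration index in Nesterov's method, but it is wound back when the objective decreases unexpectedly fast.

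\begin{algo}[One time step]\label{alg:step}
The input is a density $\pi$ and a length $s>0$. Set $\nu=1$ and $H\equiv+\infty$, and let $\bar x$ be the mean of $\pi$. Repeat $p$ times:
\begin{enumerate}[label=\arabic*.]
\item Let $z$ be the mean of $\pi$. Query $g=\nabla f_k(y)$ at $y=\bar x+(z-\bar x)/\nu$, and set
\[
\chi=\ip{g}{y-\bar x}-\frac{\norm g^2}{2L},\qquad
Q(w)=\ip{g}{y-w}-\frac{\norm g^2}{2L},\qquad
q=\frac{\nu(\nu-1)\chi}{Ls^2}.
\]
\item If $q\le10^4$, replace $\bar x$ by $y-g/L$ and $H$ by $\min\{H+\chi,Q\}$.
\item If $q<-1$, replace $\nu$ by $\nu-\eps$. Otherwise replace $\pi$ by $\pi^v$, where
\[
v=\frac{g}{100\,s\max\{\norm g,\,Ls/\nu\}},
\]
and then replace $\nu$ by $\nu+1$.
\end{enumerate}
Denote the final $\bar x$ and $H$ by $\bar x_k$ and $H_k$.
\end{algo}

If $\nu=1$ then $q=0$. Since $1/\eps$ is an integer, $\nu$ therefore stays in $\{1,1+\eps,1+2\eps,\dots\}$. For the same reason, $H$ is a minimum of finitely many affine functions from the first iteration on.

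Let $\Cc_k$ be the set of points $w$ at which all functions $Q$ and $H$ that occur at time $k$ are nonnegative, and which satisfy
\begin{equation}\label{eq:candidate}
H_k(w)\ge\tfrac m2\norm{\bar x_k-w}^2 .
\end{equation}
We call $\Cc_k$ the \emph{candidate set}. It is compact and convex, and it is computed from the observed gradients. Convexity and smoothness give
\[
\chi\ge f_k(y-g/L)-f_k(\bar x),\qquad Q(w)\ge f_k(y-g/L)-f_k(w).
\]
By induction, $H(w)\ge f_k(\bar x)-f_k(w)$ throughout the routine. Strong convexity now shows that $x_k^\star\in\Cc_k$.

\subsection*{The complete algorithm}
Time is divided into epochs of length
\begin{equation}\label{eq:T}
T=\lceil 24\,\Gamma_d(\kappa,\lambda p)\rceil .
\end{equation}
The algorithm maintains a center $c$, a radius $D$ and a guess $\hat\delta$ for $\delta$.

\begin{algo}[Tracking]\label{alg:track}
Choose any $x_0$ and set $\hat\delta=0$. At the end of every time step, the decision is the current center $c$.
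\begin{enumerate}[label=\arabic*.]
\item \emph{Start.} Use one time step $k$ to query $g=\nabla f_k(x_k)$. Set $c=x_k$, and let $\Cc_k$ be the closed ball of radius $\norm g/m$ about $c$. Choose $D>0$ with $D\ge\max\{2\norm g/m,\,16T\hat\delta\}$.
\item \emph{Epoch.} Let $k$ be the last completed time step. Set
\begin{equation}\label{eq:scales}
\sigma^2=\frac{D^2}{\lambda pT^2},\qquad s^2=\frac{\sigma^2}{e^{\lambda p/d}-1},\qquad \pi=\Nn(c,s^2+T\sigma^2).
\end{equation}
At each of the times $k+1,\dots,k+T$, first diffuse $\pi$ and then run Algorithm~\ref{alg:step}.
\item \emph{Update.} Look for a path $b_k,\dots,b_{k+T}$ of speed at most $\hat\delta$ with $\norm{b_k-c}\le D/2$ and $b_t\in\Cc_t$ for $t>k$.
\begin{enumerate}[label=(\alph*)]
\item If there is one, set $c=b_{k+T}$, replace $D$ by $\max\{D/2,\,16T\hat\delta\}$, and go to step 2.
\item Otherwise, consider the paths through all candidate sets from the last start up to the present. Set $\hat\delta$ to twice their smallest speed, and go to step 1.
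\end{enumerate}
\end{enumerate}
\end{algo}

The ball in step 1 also contains $x_k^\star$, by strong convexity. Both searches in step 3 are finite-dimensional convex programs.

\section{Dissipation Inequalities}\label{sec:dissipation}

For fixed $s$ we use the storage function
\[
V(\pi,w)=\KL\bigl(\Nn(w,s^2)\,\big\|\,\pi\bigr)\ge0 .
\]
It measures how much information is still needed to locate $w$ at resolution $s$. All inequalities in this section hold for every $w$ that meets their hypotheses, so $w$ may be chosen after the algorithm has run.

\begin{prop}[Cut]\label{prop:cut}
Let $\pi$ be a positive log-concave density with mean $z$. For all $v,w\in\R^d$,
\[
V(\pi^v,w)\le V(\pi,w)-\eps\Bigl(\min\{\ip{v}{z-w},1\}-s\norm v-\tfrac1{100}\Bigr).
\]
\end{prop}

\begin{prop}[Diffusion]\label{prop:diffusion}
Let $\pi$ be a positive log-concave density. For all $w,w'\in\R^d$ and $\sigma>0$,
\[
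V\bigl(\pi*\Nn(0,\sigma^2),w'\bigr)\le V(\pi,w)+\frac{\norm{w'-w}^2}{2\sigma^2}+\frac d2\log\Bigl(1+\frac{\sigma^2}{s^2}\Bigr).
\]
\end{prop}

The proofs are in Appendix~\ref{sec:proofs}. The next result is the core of the upper bound. It shows that a gap of order $Ls^2/p$ is enough to extract an amount of information proportional to $p$. The factor $1/p$ in the gap is the effect of acceleration.

\begin{prop}[One time step]\label{prop:step}
Let $w\in\Cc_k$ satisfy $H_k(w)\ge Ls^2/(\lambda p)$. Then Algorithm~\ref{alg:step} decreases $V(\pi,w)$ by at least $3\lambda p$.
\end{prop}

\begin{proof}
Put $\eta=Ls^2$. We write $H$ and $Q$ for their values at $w$, which are nonnegative. A subscript $+$ marks values at the end of an iteration.

\emph{Deep and shallow cuts.} In a given iteration let
\[
\tau=\frac{\nu\norm g}{Ls},\qquad u=q+\frac{\nu Q}{\eta}.
\]
Since $z-y=(\nu-1)(y-\bar x)$, we have $\ip{g}{z-w}=(\nu-1)\chi+\nu\norm g^2/(2L)+Q$. If a cut is made, then $u\ge-1$, $s\norm v\le1/100$, and
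\[
\ip{v}{z-w}=\frac{u+\tau^2/2}{100\max\{1,\tau\}}\ge-\frac1{100}.
\]
Call the cut \emph{deep} if $u\ge10^4$ and \emph{shallow} otherwise. For a deep cut the middle expression is at least $1$. This is clear if $\tau\le1$, and it follows from $u/\tau+\tau/2\ge\sqrt{2u}$ if $\tau>1$.

Let $N$ be the number of cuts and $N_{\rm d}$ the number of deep cuts. By Proposition~\ref{prop:cut}, $V$ decreases in total by at least
\begin{equation}\label{eq:decrease}
\eps\,(N_{\rm d}-0.03\,N).
\end{equation}
The final value of the counter is $1+N-\eps(p-N)$ and is at least $1$. Hence $N\ge\eps p/2$.

\emph{A potential for shallow cuts.} Define
\[
\varrho=\frac1\nu+\frac{\eps H}{\eta},
\]
so that $1/\varrho=0$ initially. We follow $1/\varrho$ through the three kinds of iteration.

If no cut is made, then $H_+\le H+\chi<H-\eta/(\nu(\nu-1))$. Also $1/\nu$ grows by $\eps/(\nu(\nu-\eps))\le\eps/(\nu(\nu-1))$. Thus $\varrho_+\le\varrho$.

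If the cut is deep and $\nu\ge2$, then step 2 gives $H_+\le H+10^4\eta/(\nu(\nu-1))$, so
\[
\varrho_+-\varrho\le-\frac1{\nu(\nu+1)}+\frac{0.1}{\nu(\nu-1)}\le0 .
\]
If the cut is deep and $\nu<2$, then $1/\varrho\le\nu<2$. In either case a deep cut lowers $1/\varrho$ by at most $2$.

If the cut is shallow, then $q\le u<10^4$, so $H_+=\min\{H+\chi,Q\}$. On the one hand, $H_+\le Q\le(10^4+1)\eta/\nu$, which gives $\varrho_+\le1.2/\nu$. On the other hand, if $H$ is finite, then
\[
H_+\le\Bigl(1-\frac1\nu\Bigr)(H+\chi)+\frac Q\nu=\Bigl(1-\frac1\nu\Bigr)H+\frac{\eta u}{\nu^2}\le H+\frac{10^4\eta}{\nu^2}.
\]
Since $1/(\nu(\nu+1))\ge0.5/\nu^2$, this gives $\varrho\ge\varrho_++0.4/\nu^2$. The last inequality is trivial if $H=+\infty$. Consequently
\[
\frac1{\varrho_+}-\frac1\varrho\ \ge\ \frac{0.4/\nu^2}{\varrho_+(\varrho_++0.4/\nu^2)}\ \ge\ \frac{0.4}{1.2\cdot1.6}\ >\ \frac15 .
\]

\emph{Counting.} By hypothesis, the final value of $1/\varrho$ is at most
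\[
\frac{\eta}{\eps H_k(w)}\le\frac{\lambda p}{\eps}=\frac{\eps p}{400}\le\frac N{10}.
\]
Therefore $(N-N_{\rm d})/5-2N_{\rm d}\le N/10$, that is, $N_{\rm d}\ge N/22$. So \eqref{eq:decrease} is at least $0.015\,\eps N\ge0.0075\,\eps^2p=3\lambda p$.
\end{proof}

\section{Tracking Bounds for First-Order Algorithms}\label{sec:tracking}

\subsection{The Upper Bound}\label{sec:upper}

Consider an epoch with center $c$, radius $D$ and times $k+1,\dots,k+T$. A \emph{candidate path} for this epoch is a path $w=(w_k,\dots,w_{k+T})$ with $w_t\in\Cc_t$ for $t>k$. Its \emph{size} is
\[
|w|=\max\bigl\{\norm{w_k-c},\ T\cdot\operatorname{speed}(w)\bigr\}.
\]
Candidate paths form a convex set, and the size is a convex function on it. The next lemma says that two slow candidate paths cannot stay far apart. If they did, a path between them would drive the storage function below zero.

\begin{lemma}\label{lem:epoch}
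Let $a$ and $b$ be candidate paths with $|b|\le D/2$. Then there is $t\in\{k+1,\dots,k+T\}$ such that
\[
\norm{a_t-b_t}\le\tfrac18\max\{D,|a|\}.
\]
\end{lemma}

\begin{proof}
Let $M=\max\{D,|a|\}$ and $\alpha=D/(2M)\le1/2$. The path $w=\alpha a+(1-\alpha)b$ is a candidate path with $|w|\le D$.

By \eqref{eq:scales} and Proposition~\ref{prop:diffusion}, one diffusion together with a move of length at most $D/T$ raises $V$ by at most $\lambda p$. The initial density of the epoch arises from $\Nn(c,s^2)$ by $T$ diffusions, and $V(\Nn(c,s^2),c)=0$. Moving from $c$ to $w_k$ in $T$ equal steps, we see that $V(\pi,w_k)\le T\lambda p$ at the beginning of the epoch.

Suppose that $H_t(w_t)\ge Ls^2/(\lambda p)$ at all $T$ times. By Proposition~\ref{prop:step}, at the end of the epoch we would have
\[
V(\pi,w_{k+T})\le T\lambda p+T(\lambda p-3\lambda p)<0,
\]
which is impossible. So for some $t$, by \eqref{eq:Gamma}, \eqref{eq:T} and \eqref{eq:scales},
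\[
H_t(w_t)<\frac{Ls^2}{\lambda p}=\frac{mD^2\,\Gamma_d(\kappa,\lambda p)^2}{T^2}\le\frac{mD^2}{576}.
\]
The concavity of $H_t$ and \eqref{eq:candidate} give
\[
H_t(w_t)\ge\frac m2\Bigl(\alpha\norm{\bar x_t-a_t}^2+(1-\alpha)\norm{\bar x_t-b_t}^2\Bigr)\ge\frac m2\alpha(1-\alpha)\norm{a_t-b_t}^2\ge\frac{mD}{8M}\norm{a_t-b_t}^2 .
\]
Hence $\norm{a_t-b_t}^2\le DM/72\le M^2/64$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\delta>0$ and every admissible sequence, Algorithm~\ref{alg:track} satisfies
\[
\limsup_{k\to\infty}\norm{x_k-x_k^\star}\le8T\delta\le\bigl(8+192\,\Gamma_d(\kappa,\lambda p)\bigr)\delta .
\]
\end{theorem}

\begin{proof}
We always have $D\ge16T\hat\delta$. So a path $b$ found in step 3(a) satisfies $|b|\le D/2$.

\emph{There are finitely many starts.} Let $a$ be a path of speed at most $\hat\delta$ through all candidate sets from some start up to the end of a later epoch, with no new start in between. We claim that $\norm{a_k-c}\le D/2$ at the beginning of each of these epochs. For the first epoch this holds by step 1. If it holds for an epoch that ends in step 3(a), then Lemma~\ref{lem:epoch} gives
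\[
\norm{a_{k+T}-b_{k+T}}\le D/8+2T\hat\delta\le D/4 .
\]
This is at most half of the new radius, which proves the claim.

By the claim, such a path $a$ solves the search problem of step 3 in each of these epochs. So whenever step 3(b) is reached, the smallest speed computed there exceeds the old $\hat\delta$. This speed is attained, by compactness, and it is at most $\delta$, because $x_t^\star\in\Cc_t$. Thus $\hat\delta\le2\delta$ at all times. The first execution of step 3(b) makes $\hat\delta$ positive and each later one at least doubles it. Hence step 3(b) is executed only finitely often.

\emph{The error after the last start.} Number the remaining epochs by $j$. Let $D_j$ be the radius, and let $r_j=\norm{x_k^\star-c}$ at the beginning of epoch $j$. Then $D_j\to16T\hat\delta\le32T\delta$. Lemma~\ref{lem:epoch}, applied with $a_t=x_t^\star$, yields
\[
r_{j+1}\le\tfrac18\max\{D_j,\,r_j,\,T\delta\}+T(\delta+\hat\delta).
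\]
Since $\delta+\hat\delta\le3\delta$, the sequence $(r_j)$ is bounded and $\limsup_jr_j\le7T\delta$. The decisions $x_{k+1},\dots,x_{k+T}$ all equal $c$, so their errors are at most $r_j+T\delta$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

We first consider a single time step. The next proposition shows that a small uncertainty in a few coordinates can conceal a much larger displacement of the minimizer in all other coordinates. For positive integers $n$ and $J$ put
\begin{equation}\label{eq:kbar}
\bar\kappa=\frac{\kappa}{4\cdot64^Jn^2}.
\end{equation}

\begin{prop}[Resisting oracle]\label{prop:oracle}
Let $\kappa\ge2$, $p\le nJ$, $c\in\R^d$ and $r>0$, and let $I$ be a set of $n$ coordinates. There is a rule that answers any $p$ successive queries and then selects a vector $t$, supported on $I$ and with $\norm t\le r$, such that the following holds. If
\begin{equation}\label{eq:hidden}
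x^\star-c\ \text{ agrees with } t \text{ on } I
\qquad\text{and}\qquad
\norm{x^\star-c}^2\le\bar\kappa r^2,
\end{equation}
then the answers are the values and gradients of a function $f\in\Sml$ with minimizer $x^\star$. The vector $t$ and the map $x^\star\mapsto f$ range over finite sets that do not depend on the queries.
\end{prop}

The proof is in Appendix~\ref{sec:proofs}. We apply the rule to several blocks of coordinates in rotation. While the algorithm learns the position of one block, the minimizer moves unobserved in the others. The uncertainty is thereby renewed without using new dimensions.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $n=\min\{p,d-1\}$ and $J=\lceil p/n\rceil$, and define $\bar\kappa$ by \eqref{eq:kbar}. Then
\[
E_d(\kappa,p)\ge\max\Bigl\{1,\ \tfrac18\min\bigl\{\bar\kappa,\ \sqrt{\bar\kappa d/n}\bigr\}\Bigr\}.
\]
This remains true for algorithms that are told $x_0^\star$.
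\end{theorem}

\begin{proof}
\emph{Reduction to a finite horizon.} Suppose that $\mathcal F$ is a finite family of sequences $(f_1,\dots,f_N)$ in $\Sml$ with two properties. First, each path $0,x_1^\star,\dots,x_N^\star$ has speed at most $\delta$. Second, every deterministic algorithm has $\norm{x_N-x_N^\star}\ge R$ on some member of $\mathcal F$.

Start with $f_0=\frac m2\norm{\cdot}^2$. Append independent, uniformly chosen members of $\mathcal F$, each translated by the last minimizer so far. The resulting sequence is admissible. Fix the seed of the algorithm. Given the earlier members, the next one ends with an error of at least $R$ with probability at least $1/|\mathcal F|$. So this happens infinitely often, almost surely. By Fubini's theorem there is a fixed sequence for which it happens infinitely often for almost every seed. Hence $E_d(\kappa,p)\ge R/\delta$.

The two functions $\frac m2\norm{x\pm\delta e_d}^2$ form such a family with $N=1$ and $R=\delta$. This proves the theorem if $\bar\kappa<4$, so assume $\bar\kappa\ge4$.

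\emph{Construction of the family.} Set
\[
B=\Bigl\lfloor\min\Bigl\{\frac{d-1}n,\ \frac{\bar\kappa}4\Bigr\}\Bigr\rfloor\ge1,\qquad
r=\frac{\delta\sqrt B}2,\qquad
R=r\sqrt{\bar\kappa/2}.
\]
Choose $\beta>0$ with $(1+\beta)^{2B}\le2$ and $\beta R\le\delta/2$. Put $r_k=(1+\beta)^{k-N}r$ for $1\le k\le N$, where $N$ is so large that $r_1\sqrt{\bar\kappa}\le\delta$. Let $I_0,\dots,I_{B-1}$ be disjoint subsets of $\{1,\dots,d-1\}$ of size $n$.

Run a deterministic algorithm, starting with $c_0=0$. At time $k=1,\dots,N$, answer its queries by the rule of Proposition~\ref{prop:oracle} with center $c_{k-1}$, radius $r_k$ and block $I_{k\bmod B}$. Let $t_k$ be the selected vector and put $c_k=c_{k-1}+t_k$. Set $t_k=0$ for $k>N$. After the run choose one sign and define
\begin{equation}\label{eq:path}
x_k^\star=c_{k-1}+\sum_{i=0}^{B-1}\Bigl(1-\frac iB\Bigr)t_{k+i}\ \pm\ r_k\sqrt{\bar\kappa/2}\;e_d,\qquad 1\le k\le N .
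\end{equation}

The vectors $t_k,\dots,t_{k+B-1},e_d$ have disjoint supports. So $x_k^\star-c_{k-1}$ agrees with $t_k$ on $I_{k\bmod B}$, and
\[
\norm{x_k^\star-c_{k-1}}^2\le2Br_k^2+\bar\kappa r_k^2/2\le\bar\kappa r_k^2 .
\]
Thus \eqref{eq:hidden} holds, and there is $f_k\in\Sml$ with minimizer $x_k^\star$ that reproduces the answers of time $k$. The same estimate gives $\norm{x_1^\star}\le\delta$. For $1\le k<N$,
\[
x_{k+1}^\star-x_k^\star=\frac1B\sum_{i=1}^Bt_{k+i}\ \pm\ \beta r_k\sqrt{\bar\kappa/2}\;e_d ,
\]
which has norm at most $r/\sqrt B+\beta R\le\delta$.

Both signs in \eqref{eq:path} produce the same answers and hence the same decision $x_N$. The two points $x_N^\star$ are $2R$ apart, so one sign gives an error of at least $R$. Only finitely many sequences arise in this way as the algorithm varies, and we take them as $\mathcal F$. Finally, $B\ge\frac18\min\{d/n,\bar\kappa\}$ and $R/\delta=\sqrt{\bar\kappa B/8}$, which gives the stated bound.
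\end{proof}

\subsection{The Optimal Tracking Gain}\label{sec:main}

We can now solve Problem~\ref{prob:main}.

\begin{theorem}\label{thm:main}
For all $d\ge2$, $p\ge1$ and $\kappa>1$,
\[
\tfrac1{2049}\,\Phi_d(\kappa,13p)\ \le\ E_d(\kappa,p)\ \le\ 192\,\Phi_d(\kappa,\lambda p),
\]
and \eqref{eq:regimes} holds. The upper bound is attained by a deterministic algorithm that uses only gradients and does not know $\delta$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} For $f\in\Sml$ with minimizer $x^\star$, the method of Taylor and Drori \cite[Theorem~3 and its proof]{item} maps any $z_0$, with $p$ gradient evaluations, to a point $z_p$ such that
\[
\norm{z_p-x^\star}\le\rho\norm{z_0-x^\star},\qquad\rho=(1+p^2/\kappa)^{-1/2}.
\]
Restart it at each time step from the last decision. Then $\norm{x_{k+1}-x_{k+1}^\star}\le\rho\norm{x_k-x_k^\star}+\delta$, so the gain is at most $1/(1-\rho)\le2+2\kappa/p^2$. The better of this method and Algorithm~\ref{alg:track} has gain at most $192\,\Phi_d(\kappa,\lambda p)$, by Theorem~\ref{thm:upper}.

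\emph{Lower bound.} Write $E=E_d(\kappa,p)$ and apply Theorem~\ref{thm:lower}. If $p<d$, then $n=p$, $J=1$ and $\bar\kappa=\kappa/(256p^2)$. Since $e^x-1\ge x$,
\[
2048\,E\ge\min\bigl\{\kappa/p^2,\ \sqrt{\kappa d/p^3}\bigr\}\ge\Phi_d(\kappa,13p)-1 .
\]
If $p\ge d$, then $n=d-1$ and $J\le3p/d$. Distinguishing $\bar\kappa\le1$ from $\bar\kappa>1$, we obtain
\[
8E\ge\sqrt{\bar\kappa}\ge\frac{\sqrt\kappa}{2d}\,8^{-3p/d}\ge\Gamma_d(\kappa,13p),
\]
where the last step uses $64^{3x}\le e^{13x}-1$ for $x\ge1$. Together with $E\ge1$, this proves the lower bound.

\emph{The three regimes.} We have $\Gamma_d(\kappa,\lambda p)\le\lambda^{-3/2}\sqrt{\kappa d/p^3}$. For $p\ge d$ we also have $\Gamma_d(\kappa,\lambda p)\le C\sqrt\kappa\,d^{-1}e^{-\lambda p/(2d)}$ with an absolute constant $C$. Comparing these with the two lower bounds above gives \eqref{eq:regimes}.
\end{proof}

\section{Case Studies}\label{sec:cases}

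We now look more closely at the case of one gradient per time step.

\subsection{Momentum Methods}\label{sec:momentum}

Consider the algorithms
\begin{equation}\label{eq:lti}
\begin{aligned}
\xi_{k+1}&=(A\otimes I_d)\xi_k+(B\otimes I_d)u_k, & u_k&=\nabla f_k(y_k),\\
y_k&=(C\otimes I_d)\xi_k, & x_k&=(C_x\otimes I_d)\xi_k,
\end{aligned}
\end{equation}
where $A$ is a real square matrix of any size, $B$ is a column, and $C$ and $C_x$ are rows. For constant moduli, this form covers gradient descent and the heavy-ball, Nesterov and triple momentum methods considered in \cite{jakob}. The proof below uses the classical fact that the circle criterion is necessary when complex gains are allowed \cite{hp}.

\begin{prop}\label{prop:momentum}
Let $d\ge2$ and $\kappa\ge3$. For every algorithm \eqref{eq:lti} there are an initial state and an admissible sequence of quadratic objectives such that $\limsup_k\norm{x_k-x_k^\star}\ge\kappa\delta/42$.
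\end{prop}

\begin{proof}
Identify a plane in $\R^d$ with $\mathbb C$, and put $K(\zeta)=C(\zeta I-A)^{-1}B$. If $\zeta$ is not an eigenvalue of $A$ and $\gamma>0$, then
\[
u_k=\gamma\zeta^k,\qquad\xi_k=(\zeta I-A)^{-1}Bu_k,\qquad y_k=K(\zeta)u_k
\]
solves the linear equations in \eqref{eq:lti}. It suffices to find such a trajectory that is consistent with two admissible sequences whose minimizers are always at least $\kappa\delta/21$ apart. Let $\mathbb D$ be the open disc with diameter $[1/L,1/m]$.

Suppose first that $K(\zeta)\in\mathbb D$ for some $|\zeta|>1$. By continuity we may assume that $\zeta$ is not an eigenvalue. For large $\gamma$, both points $x^\star=\pm\kappa\delta$ satisfy $(y_k-x^\star)/u_k\in\mathbb D$ for all $k$. Equivalently,
\[
\bigl|u_k-\tfrac{L+m}2(y_k-x^\star)\bigr|<\tfrac{L-m}2\,|y_k-x^\star| .
\]
Hence $u_k=S_k(y_k-x^\star)$, where $S_k$ is $\frac{L+m}2I_d$ plus an orthogonal reflection scaled by at most $\frac{L-m}2$. The matrix $S_k$ is symmetric with spectrum in $[m,L]$. So both constant minimizers are consistent with the trajectory.

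Otherwise $W=(K-1/L)/(K-1/m)$ has nonnegative real part for $|\zeta|>1$. It therefore has no poles there, and $W(\infty)=1/\kappa$. The mean value property and Fatou's lemma give
\[
\int_{-\pi}^{\pi}\operatorname{Re}W(e^{i\omega})\,d\omega\le2\pi/\kappa .
\]
Since $4\pi<14$, there is $\zeta=e^{i\omega}$ with $|\omega|\le7/\kappa$, neither an eigenvalue of $A$ nor a pole of $W$, at which $\operatorname{Re}W\le1/2$. Let $\Lambda=1/m-1/L$. At this point $|K-1/m|=\Lambda/|1-W|\le2\Lambda$, and so $|K-1/L|\le3\Lambda$.

For each $\mu\in\{m,L\}$, the objectives $\frac\mu2\norm{x-x_k^\star}^2$ with $x_k^\star=(K(\zeta)-1/\mu)u_k$ are consistent with the trajectory. Their minimizers have speed at most $21\Lambda\gamma/\kappa$ and are $\Lambda\gamma$ apart. Take $\gamma=\kappa\delta/(21\Lambda)$.
\end{proof}

\subsection{An Inexpensive Nonlinear Algorithm}\label{sec:ellipsoid}

Theorem~\ref{thm:main} counts only oracle calls, and Algorithm~\ref{alg:track} needs means of log-concave densities. If $\delta$ is known, the optimal dependence on $\kappa$ is also available with $O(d^2)$ arithmetic operations per step, at the price of a worse dependence on $d$. We combine the ellipsoid method with the propagation step of a set-membership filter \cite{schweppe} and a reset rule.

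Maintain an ellipsoid $\{x:(x-z)^\top P^{-1}(x-z)\le1\}$. Put $w_0=7d^2\delta$, and start with $z=x_0$ and $P=(\norm{\nabla f_0(x_0)}/m+w_0)^2I_d$. At time $k$ query $g=\nabla f_k(z)$. If $g\ne0$, let $u=g/\norm g$ and $w=\sqrt{u^\top Pu}$.

If $g=0$ or $w\le w_0$, perform a \emph{reset}: set $x_{k+1}=z$ and $P=(\sqrt\kappa\,w_0+\delta)^2I_d$. Otherwise set $x_{k+1}=x_k$ and
\[
z\leftarrow z-\frac{Pu}{(d+1)w},\qquad
\tilde P=\frac{d^2}{d^2-1}\Bigl(P-\frac{2Puu^\top P}{(d+1)w^2}\Bigr),\qquad
P\leftarrow\Bigl(1+\frac1{4d^2}\Bigr)\bigl(\tilde P+4d^2\delta^2I_d\bigr).
\]

\begin{prop}\label{prop:ellipsoid}
This algorithm has tracking gain at most $11d^2\sqrt\kappa$.
\end{prop}

\begin{proof}
The new center and $\tilde P$ form the standard ellipsoid update. It covers the half-ellipsoid on which $\ip{u}{z-x}\ge0$, and $\log\det\tilde P\le\log\det P-1/d$ \cite[Lemma~2.3]{bubeck}. A comparison of support functions shows that the next ellipsoid contains the $\delta$-neighborhood of this one.

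The product $\ip{g}{z-x_k^\star}$ is at least $m\norm{z-x_k^\star}^2$ and at least $\norm g^2/L$. So if $g\ne0$ and the ellipsoid contains $x_k^\star$, then
\[
\norm{z-x_k^\star}\le\sqrt\kappa\,\ip{u}{z-x_k^\star}\le\sqrt\kappa\,w .
\]
By induction the ellipsoid always contains $x_k^\star$, and $\norm{z-x_k^\star}\le\sqrt\kappa\,w_0$ at every reset.

Between resets we have $w>w_0$ and
\[
\tilde P^{-1}=(1-d^{-2})\Bigl(P^{-1}+\frac{2uu^\top}{(d-1)w^2}\Bigr).
\]
By induction, $\tr\tilde P^{-1}$ and $\tr P^{-1}$ never exceed $3d/w_0^2$. This has two consequences. First, $\det P\ge(w_0^2/3)^d$. Second, each step without a reset changes $\log\det P$ by at most
\[
-\frac1d+\frac1{4d}+\frac{12d^3\delta^2}{w_0^2}\le-\frac1{2d}.
\]
So a first reset occurs. After a reset $\det P\le(4\kappa w_0^2/3)^d$, and hence at most $2d^2\log(4\kappa)\le3d^2\sqrt\kappa$ other steps precede the next one. From the first reset on, the error is at most $\sqrt\kappa\,w_0+(3d^2\sqrt\kappa+1)\delta\le11d^2\sqrt\kappa\,\delta$.
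\end{proof}

\subsection{Outdated Gradients}\label{sec:stale}

We return to the question in \cite{madden} of whether a lower bound of order $\sqrt\kappa\,\delta$ holds in finite dimension. If only the current objective can be queried, Theorem~\ref{thm:lower} gives such a bound on the asymptotic error for every $d\ge2$.

Now suppose that the single query of each time step may be addressed to any earlier objective, at any point. We can then spend $p$ consecutive steps on every $p$-th objective and run Algorithm~\ref{alg:track} on this subsequence, whose minimizers have speed at most $p\delta$. The asymptotic error is at most $(8T+1)p\delta$. For $p=\lceil\lambda^{-1}d\log(1+\kappa)\rceil$ we have $T\le24$, so the error is $O(d\log(1+\kappa))\,\delta$. In fixed dimension, the factor $\sqrt\kappa$ is therefore caused by the loss of access to earlier objectives.

\section{Conclusion}\label{sec:conclusion}

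We have determined the optimal tracking error of first-order algorithms in terms of the condition ratio, the dimension and the number of gradients per time step, up to absolute factors in the error and in that number. Restarting a static method is optimal in order when $pd\ge\kappa$. When $pd$ is much smaller than $\kappa$, it pays to carry geometric information from one objective to the next. With one gradient per step, momentum with constant scalar coefficients cannot do the same.

The constants in Algorithm~\ref{alg:track} are far from practical, and it remains open whether its gain can be reached at the arithmetic cost of the method in Section~\ref{sec:ellipsoid}. Our lower bound for randomized algorithms concerns almost sure guarantees, and the optimal expected error may be smaller in low dimension. It would also be of interest to determine how the bounds on gradient and function variation used in \cite{jakob} change the answer in fixed dimension.

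\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $X=\ip{v}{z-x}$ with $x$ distributed according to $\pi$. The normalizing constant in \eqref{eq:cut} is $M=\mathbb E\,e^{\eps\min\{X,1\}}$. With a standard Gaussian vector $Z$,
\[
V(\pi^v,w)=V(\pi,w)-\eps\,\mathbb E\min\{\ip{v}{z-w-sZ},1\}+\log M .
\]
The expectation is at least $\min\{\ip{v}{z-w},1\}-s\norm v$. Since $576\eps\le1/100$, it remains to show that $M\le1+576\eps^2$.

We have $\mathbb EX=0$, and $e^t\le1+t+t^2$ for all $t\le1$. Hence $M\le1+\eps^2\,\mathbb EX^2$, which suffices if $\mathbb EX^2\le24^2$.

Otherwise we use that $X$ has a log-concave density. A centered variable with such a density satisfies $\mathbb P(X\le0)\ge1/e$, and its density is at most the reciprocal of its standard deviation \cite[Lemmas~5.4 and~5.5]{lv}. Therefore $\mathbb P(X\le-4)\ge1/e-4/24>1/5$, and
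\[
M\le\tfrac45e^{\eps}+\tfrac15e^{-4\eps}\le1+4\eps^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diffusion}]
Let $\pi'=\pi*\Nn(0,\sigma^2)$. Relative entropy is additive for independent pairs and does not increase when the two components are added. Since $\Nn(w',s^2+\sigma^2)=\Nn(w,s^2)*\Nn(w'-w,\sigma^2)$, this gives
\[
\KL\bigl(\Nn(w',s^2+\sigma^2)\,\big\|\,\pi'\bigr)\le V(\pi,w)+\frac{\norm{w'-w}^2}{2\sigma^2}.
\]
For $t>0$ and a standard Gaussian vector $Z$,
\[
\KL\bigl(\Nn(w',t^2)\,\big\|\,\pi'\bigr)=\mathbb E\bigl[-\log\pi'(w'+tZ)\bigr]-d\log t+\text{const}.
\]
As $\pi'$ is log-concave, the expectation is an even convex function of $t\in\R$. It is therefore nondecreasing for $t\ge0$. So reducing $t$ from $\sqrt{s^2+\sigma^2}$ to $s$ raises the relative entropy by at most $\frac d2\log(1+\sigma^2/s^2)$.
\end{proof}

The resisting oracle rests on the following selection lemma.

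\begin{lemma}\label{lem:greedy}
Let $\psi:\R^d\to\R$ be convex, and let $\phi:\R^d\to\R$ be $L$-strongly convex. Let $\mathcal L$ be a finite nonempty set of convex $G$-Lipschitz functions. There is $\ell\in\mathcal L$ such that the minimizer $u$ of $\max\{\psi,\ell\}+\phi$ satisfies
\[
\ell'(u)\le\max\{\psi(u),\ell(u)\}+2G^2/L\qquad\text{for all }\ell'\in\mathcal L .
\]
\end{lemma}

\begin{proof}
Choose $\ell$ so that the minimum value $M$ of $\max\{\psi,\ell\}+\phi$ is as large as possible. By the optimality condition, there is $\alpha\in[0,1]$ such that $u$ also minimizes $(1-\alpha)\psi+\alpha\ell+\phi$, with the same value $M$. Fix $\ell'\in\mathcal L$.

If $\alpha=0$, then $\psi+\phi>M$ away from $u$. The minimum of $\max\{\psi,\ell'\}+\phi$ is at most $M$, so it is attained at $u$ and $\ell'(u)\le\psi(u)$.

If $\alpha>0$, strong convexity gives, for all $x$,
\begin{align*}
\max\{\psi(x),\ell'(x)\}+\phi(x)&\ge M+\tfrac L2\norm{x-u}^2+\alpha\bigl(\ell'(x)-\ell(x)\bigr)\\
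&\ge M+\alpha\bigl(\ell'(u)-\ell(u)\bigr)-2\alpha^2G^2/L,
\end{align*}
because $\ell'-\ell$ is $2G$-Lipschitz. The choice of $\ell$ forces $\ell'(u)-\ell(u)\le2G^2/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
By translation assume $c=0$. By adding dummy queries assume $p=nJ$. We split the queries into $J$ rounds of $n$ queries. For $j=1,\dots,J$ set
\[
a_j=\frac{4\cdot8^{-j}r}{\sqrt n},\qquad \eta_j=\frac{a_j}{4n},\qquad G_j=\frac{L\eta_j}2,\qquad b_j=\frac17\sum_{l<j}G_la_l .
\]
Then $2G_j^2/L=G_j\eta_j$, and for $j'>j$ we have
\begin{equation}\label{eq:geometric}
G_{j'}\le G_j/8,\qquad \sum_{l>j}a_l\le a_j/7,\qquad b_{j'}-b_j\le G_ja_j/6 .
\end{equation}
Write $\norm x_I=\max_{\iota\in I}|x_\iota|$.

\emph{The rule.} We build a convex function $\psi$, initially zero, and vectors $t^0=0,t^1,\dots,t^J$ supported on $I$. Consider query number $i\in\{0,\dots,n-1\}$ of round $j$, made at $y$. Let $\mathcal L$ consist of the \emph{pieces}
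\[
x\mapsto b_j+G_j\bigl(|x_\iota-h|-i\eta_j\bigr),
\]
where $\iota\in I$ has not yet been used in this round and $h=t^{j-1}_\iota\pm a_j$. Apply Lemma~\ref{lem:greedy} with
\[
\phi(x)=2m\norm x^2+\tfrac L2\norm{x-y}^2 .
\]
It selects a piece $\ell$, given by some pair $(\iota,h)$, and a point $u$. Mark $\iota$ as used, set $t^j_\iota=h$, and replace $\psi$ by $\max\{\psi,\ell\}$. Answer with the value $\psi(u)+\phi(u)$ and the gradient $L(y-u)$.

After the last round select $t=t^J$. Then $\norm t\le\frac87a_1\sqrt n\le r$. There are only finitely many possibilities for $t$ and for the final $\psi$.

\emph{Later pieces do not change $\psi(u)$.} Fix a query of round $j$ with its point $u$, and let $\Psi$ be the value of $\psi(u)$ just after this query. Every later piece of round $j$ is a member of $\mathcal L$ lowered by at least $G_j\eta_j$. By Lemma~\ref{lem:greedy}, its value at $u$ is at most $\Psi$. So all $n$ pieces selected in round $j$ are at most $\Psi$ at $u$, which gives
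\[
\Psi\ge b_j+G_j\bigl(\norm{u-t^j}_I-n\eta_j\bigr).
\]
For a coordinate that is unused at the time of the query, one of the two values of $h$ has $|u_\iota-h|\ge a_j$. Thus Lemma~\ref{lem:greedy} also gives $\Psi\ge b_j+G_j(a_j-n\eta_j)$. With $\varrho=\max\{\norm{u-t^j}_I,a_j\}$ we obtain
\begin{equation}\label{eq:Psi}
\Psi\ge b_j+\tfrac34G_j\varrho .
\end{equation}
By \eqref{eq:geometric}, the value at $u$ of a piece selected in a round $j'>j$ is at most
\[
b_{j'}+G_{j'}\norm{u-t^{j'}}_I\le b_j+\tfrac16G_ja_j+\tfrac18G_j\bigl(\varrho+\tfrac17a_j\bigr)\le b_j+\bigl(\tfrac16+\tfrac17\bigr)G_j\varrho\le\Psi .
\]
Hence the final $\psi$ still satisfies $\psi(u)=\Psi$.

\emph{The gap.} From now on $\psi$ is the final function. By \eqref{eq:geometric} and \eqref{eq:Psi}, the point $u$ of every query satisfies
\begin{equation}\label{eq:gap}
\psi(u)-b_J\ge\tfrac12G_Ja_J=\frac{Lr^2}{64^Jn^2}=4m\bar\kappa r^2 .
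\end{equation}
Let $x^\star$ satisfy \eqref{eq:hidden}. At $x^\star$, the selected pieces of round $J$ are at most $b_J$. Those of a round $j<J$ are at most $b_j+G_ja_j/7=b_{j+1}\le b_J$. Hence $\psi(x^\star)\le b_J$.

\emph{The objective.} Define
\[
F(x)=\max\Bigl\{\psi(x)+2m\norm x^2,\ \ b_J+2m\norm{x^\star}^2+m\norm{x-x^\star}^2\Bigr\},
\]
and let $f(y)=\min_x\{F(x)+\frac L2\norm{x-y}^2\}$ be its Moreau envelope. The function $F$ is $2m$-strongly convex. So $f$ is $L$-smooth and strongly convex with modulus $2mL/(2m+L)\ge m$, that is, $f\in\Sml$. The second branch of $F$ is active at $x^\star$ and is minimized there. Therefore $x^\star$ minimizes $F$, and hence $f$.

Finally, take a query $y$ with its point $u$. By \eqref{eq:hidden} and \eqref{eq:gap}, the second branch at $u$ is at most
\[
b_J+4m\norm{x^\star}^2+2m\norm u^2\le\psi(u)+2m\norm u^2 .
\]
So $F+\frac L2\norm{\cdot-y}^2$ lies above the function that the rule minimized at this query, and the two agree at its minimizer $u$. Hence $u$ attains the minimum that defines $f(y)$. It follows that $f(y)$ and $\nabla f(y)=L(y-u)$ are the answers that were given.
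\end{proof}

\end{document}
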